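\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathcal{P}}
\def\cO{\mathcal{O}}
\def\cT{\mathcal{T}}
\def\cD{\mathcal{D}}
\def\cC{\mathcal{C}}
\def\Ab{A_{\bar1\bar1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\def\Xint#1{\mathchoice
{\XXint\displaystyle\textstyle{#1}}{\XXint\textstyle\scriptstyle{#1}}%
{\XXint\scriptstyle\scriptscriptstyle{#1}}%
{\XXint\scriptscriptstyle\scriptscriptstyle{#1}}\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$ }
\vcenter{\hbox{$#2#3$ }}\kern-.6\wd0}}
\def\dashint{\Xint-}

\begin{document}

\title{A Corrected Polyakov Formula on Pseudo-Einstein 3-manifolds}
\author{Claude}
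\date{Autonomous unpublished manuscript}
\maketitle

{\noindent\bf Abstract} We consider the determinant of the $P'$-operator on the pluriharmonic functions of an embeddable pseudo-Einstein 3-manifold. Maalaoui stated a local formula for its change under $\theta\mapsto e^{w}\theta$. We show that this formula is false as stated: it fails on $\R P^{3}$ for constant $w$, and on the standard sphere even at fixed volume. We then give a short proof of a corrected formula under the same hypotheses. Its local coefficients are explicit, and it has two nonlocal terms, one of which is a Fredholm determinant. The proof uses neither heat kernels nor the classification of local invariants.

\section{Introduction and statement of the results}

A zeta-regularized determinant is a global quantity, but its variation in a conformal class is often local. On surfaces this is the content of Polyakov's formula \cite{Pol}. In dimension four, Branson and {\O}rsted \cite{BO} expressed the variation through three explicit functionals, whose extremals were studied by Chang and Yang \cite{CY}.

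In CR geometry the corresponding objects are the operator $P'_\theta$ and the curvature $Q'_\theta$ of \cite{BFM,CaYa,Hir2}. Throughout, $(M,T^{1,0}M,\theta)$ is a closed, connected, embeddable pseudo-Einstein 3-manifold, $d\nu=\theta\wedge d\theta$, and $\P$ is the space of smooth real CR pluriharmonic functions. The pseudo-Einstein contact forms are the $e^{w}\theta$ with $w\in\P$. We put $A_\theta=\tau P'_\theta\tau$, where $\tau$ is the orthogonal projection onto the closure of $\P$. As in \cite{Ma}, we assume that $A_\theta\geq0$ and that its kernel consists of the constants. The zeta function $\zeta_{A_\theta}$ is formed with the positive eigenvalues, and $\det A_\theta=e^{-\zeta'_{A_\theta}(0)}$.

With $c_1=-1/24\pi^2$, consider the functionals
\begin{align*}
\tilde A_1(w)&=\int_M(wA_\theta w+2Q'_\theta w)\,d\nu-\frac1{c_1}\ln\dashint_Me^{2w}d\nu,\\
\tilde A_2(w)&=2\int_M\Big[R\big(\Delta_bw+\tfrac12|\nabla_bw|^2\big)-\big(\Delta_bw+\tfrac12|\nabla_bw|^2\big)^2\Big]d\nu,\\
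\tilde A_3(w)&=2\int_Mw_0\big(R-\tfrac13|\nabla_bw|^2-\Delta_bw\big)\,d\nu .
\end{align*}
The main theorem of Maalaoui \cite[Theorem 1.2]{Ma} asserts that there are constants $c_2,c_3$ such that
\begin{equation}\label{old}
\ln\frac{\det A_\theta}{\det A_{e^w\theta}}=c_1\tilde A_1(w)+c_2\tilde A_2(w)-c_3\tilde A_3(w)\qquad\text{for all }w\in\P.
\end{equation}
For constant $w$ we have $A_{e^w\theta}=e^{-2w}A_\theta$, so the left side is $2w\zeta_{A_\theta}(0)$, while $\tilde A_2(w)=\tilde A_3(w)=0$. Hence \eqref{old} contains the index formula of \cite[Theorem 1.1]{Ma},
\begin{equation}\label{oldindex}
\zeta_{A_\theta}(0)=-\frac1{24\pi^2}\int_MQ'_\theta\,d\nu-1 .
\end{equation}
We do not give a new proof of \eqref{old}, because it is false.

\begin{theorem}[Conformal Index]\label{t1}
The function $\zeta_{A_\theta}$ is regular at $0$, and $\zeta_{A_\theta}(0)$ is the same for all pseudo-Einstein forms on $M$. On the standard lens space $S^3/\Z_d$,
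$$\zeta_{A_\theta}(0)=-\frac1{24\pi^2}\int_MQ'_\theta\,d\nu-1-\frac{d^2-1}{6d}.$$
So for $d\geq2$, both \eqref{oldindex} and \eqref{old} fail, whatever $c_2$ and $c_3$ are.
\end{theorem}

The step that fails is in \cite[Proposition 2.2]{Ma}, where the constant heat coefficient of $A_\theta$ is taken to be a local invariant. That would make $\zeta_{A_\theta}(0)+1$ multiplicative under coverings, whereas it equals $-2/3$ on $S^3$ and $-7/12$ on $\R P^3$.

To state the correct formula, let $\cO$ be the space of smooth CR functions, $H$ its $L^2$-closure, and $H_0\subset H$ the subspace of mean zero. The space $\P_0=\re\cO$ has finite codimension $m\leq b_1(M)$ in $\P$, since the only obstruction to a global conjugate function is a class in $H^1(M,\R)$ \cite{Lee,Tak}. Choose $\epsilon_1,\dots,\epsilon_m\in\P$ of mean zero, orthonormal and orthogonal to $\P_0$ for the form $\int_MuP'_\theta v\,d\nu$. Define
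$$J:H_0\oplus\overline{H_0}\oplus\C^m\to L^2(d\nu),\qquad J(f,\bar g,t)=f+\bar g+\sum t_j\epsilon_j .$$
We will see that the Fredholm determinant $\cD(\theta)=\det(J^*J)$ exists and is positive. When $m=0$ it is the product of the squared sines of the angles between $H_0$ and $\overline{H_0}$.

\begin{theorem}\label{t2}
There is a linear form $\ell$ on $\P_0$, independent of the pseudo-Einstein form $\theta$, such that for all $w\in\P$
\begin{equation}\label{new}
\begin{split}
\ln\frac{\det A_\theta}{\det A_{e^w\theta}}={}&\frac1{48\pi^2}\int_M(wA_\theta w+2Q'_\theta w)\,d\nu+\frac1{12\pi^2}\tilde A_2(w)\\
&-2\ln\dashint_Me^{2w}d\nu+\ln\frac{\cD(e^w\theta)}{\cD(\theta)}+\rho_\theta(w),
\end{split}
\end{equation}
where $\rho_\theta(0)=0$ and $\rho_\theta(w+v)=\rho_\theta(w)+\ell(v)$ for $v\in\P_0$. In particular, $\rho_\theta=\ell$ if $b_1(M)=0$.
\end{theorem}

The form $\ell$ is given in \eqref{ell}. When $m>0$, the term $\rho_\theta$ is a linear form plus a function of $m$ real variables. We give its derivative, but do not evaluate it further.

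Finally, consider the scaling invariant functionals
\begin{align*}
F(w)&=\ln\frac{\det A_\theta}{\det A_{e^w\theta}}-\zeta_{A_\theta}(0)\ln\dashint_Me^{2w}d\nu,\\
II(w)&=\int_M(wA_\theta w+2Q'_\theta w)\,d\nu-\int_MQ'_\theta\,d\nu\;\ln\dashint_Me^{2w}d\nu .
\end{align*}
One might hope that \eqref{old} survives at fixed volume, or on simply connected manifolds. It does not.

\begin{theorem}\label{t3}
On the standard sphere, for all $w\in\P$,
$$F(w)=\frac1{48\pi^2}II(w)+\frac1{12\pi^2}\tilde A_2(w)+\ln\cD(e^w\theta).$$
There are no constants $c_2,c_3$ for which \eqref{old} holds for all $w\in\P$ with $\dashint_{S^3}e^{2w}d\nu=1$.
\end{theorem}

The existence result \cite[Theorem 1.3]{Ma} should therefore be read as a statement about an explicit local functional, rather than about the determinant. We do not discuss it.

As in \cite{BO,Ma}, we compute a first variation and integrate it. The difference is that we work on $H$, where multiplication by a CR function is an operator that does not depend on $\theta$. The variation of its regularized trace is a residue, which we find from principal symbols and integration by parts. The analytic inputs are the Toeplitz calculus, the standard estimate for the Kohn Laplacian, and Hirachi's theorem on the logarithmic term of the Szeg\H{o} kernel. No result of \cite{Ma} is used.

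A Toeplitz approach is mentioned, but not pursued, in \cite{Ma}. The comparison of $\tau$ with the Szeg\H{o} projection is due to Hsiao \cite{Hs}, and the ellipticity of $A_\theta$ to Case, Hsiao and Yang \cite{CHY}. Writing variations of regularized traces as residues is a known technique for pseudodifferential operators, see \cite{PR}. The angles between holomorphic and antiholomorphic functions go back to Friedrichs \cite{Fr}, and our example on the sphere is modeled on planar quadrature domains \cite{Pu}.

\section{Regularized Traces and Conformal Invariance}

Subscripts denote Tanaka--Webster derivatives in a unitary frame, with $0$ for the Reeb direction. We put $\Delta_bu=u_{1\bar1}+u_{\bar11}$, $|\nabla_bw|^2=2|w_1|^2$ and $Nu=-iu_0$. The pseudo-Einstein condition is $R_{\bar1}=-iA_{\bar1\bar1,1}$. With this sign of $\Delta_b$,
\begin{align*}
P'u&=4\Delta_b^2u-8\im(A_{11}u_{\bar1})_{\bar1}-4\re(Ru_1)_{\bar1}\qquad(u\in\P),\\
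Q'&=R^2-4|A_{11}|^2-2\Delta_bR .
\end{align*}
We extend $P'$ complex linearly. By \cite{CaYa}, the form $q(u,v)=\int_M\bar vP'u\,d\nu$ on $\P\otimes\C$ is Hermitian and independent of $\theta$. For $\tilde\theta=e^w\theta$ with $w\in\P$, we have the standard laws
\begin{equation}\label{laws}
\begin{gathered}
e^{2w}\tilde Q'=Q'+P'w\mod\P^\perp,\qquad e^w\tilde R=R-2\Delta_bw-|\nabla_bw|^2,\\
e^w\tilde\Delta_bu=\Delta_bu+w_{\bar1}u_1+w_1u_{\bar1}.
\end{gathered}
\end{equation}
For $u\in\cO$, the commutation relations of \cite{Lee} give
\begin{equation}\label{comm}
\begin{gathered}
\Delta_bu=u_{1\bar1}=iu_0=-Nu,\qquad u_{0\bar1}=\Ab u_1,\\
u_{11\bar1}=2iu_{01}+Ru_1,\qquad u_{00\bar1}=2\Ab u_{01}+A_{\bar1\bar1,0}u_1 .
\end{gathered}
\end{equation}
Since $u_{01\bar1}=u_{0\bar11}+iu_{00}$, it follows that
\begin{equation}\label{Pcr}
\begin{gathered}
\Delta_b^2u=-u_{00}+2i(\Ab u_1)_1,\\
P'u=-4u_{00}+4i(\Ab u_1)_1-2(Ru_1)_{\bar1}=(4iu_{01}-2Ru_1)_{\bar1}.
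\end{gathered}
\end{equation}
Integrating the last expression by parts shows that $q(\cO,\overline{\cO})=0$.

The counterexample needs nothing more.

\begin{proposition}\label{lens}
On $S^3/\Z_d$, where $\Z_d$ acts by scalar multiplication, the standing assumptions hold, and
$$\int_M Q'\,d\nu=\frac{16\pi^2}{d},\qquad\zeta_{A_\theta}(0)=-1-\frac d6-\frac1{2d}.$$
\end{proposition}
{\it Proof:}
The form $\theta=\frac i2\sum(z_j\,d\bar z_j-\bar z_j\,dz_j)$ on $S^3$ has $R=2$, $A_{11}=0$, $Q'=4$ and volume $4\pi^2$. It descends to the quotient, which is embedded by the monomials of degree $d$. By \eqref{Pcr}, $P'=4j(j+1)$ on the homogeneous holomorphic polynomials of degree $j$ and on their conjugates. These descend exactly when $d$ divides $j$. So $A_\theta$ is nonnegative, its kernel consists of the constants, and
$$\zeta_{A_\theta}(s)=\sum_{j=d,2d,\dots}\frac{2(j+1)}{(4j(j+1))^s}=2\cdot4^{-s}\sum_{j=d,2d,\dots}j^{1-2s}\Big(1+\frac1j\Big)^{1-s}.$$
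Near $s=0$ we have $(1+\frac1j)^{1-s}=1+\frac{1-s}j-\frac{s(1-s)}{2j^2}+O(|s|j^{-3})$. In terms of the Riemann zeta function $\zeta_R$, the last sum is therefore
$$d^{1-2s}\zeta_R(2s-1)+(1-s)d^{-2s}\zeta_R(2s)-\frac{s(1-s)}{2}d^{-1-2s}\zeta_R(2s+1)+O(s).$$
Its value at $s=0$ is $-\frac d{12}-\frac12-\frac1{4d}$.
\hfill$\Box$

\medskip
We return to a general $M$. Let $S:L^2\to H$ be the Szeg\H{o} projection. It annihilates every divergence $(\phi_{\bar1})_1$. Let $\cT^k$ be the space of operators $SE|_{\cO}$, with $E$ a classical pseudodifferential operator of order $k\in\Z$. We write $T_a=Sa$ for $a\in C^\infty(M)$, and $D=SN$. For $f\in\cO$, the operator $T_f$ is multiplication by $f$. We use the following known facts.

\begin{itemize}
\item[(a)] \cite{BS,BG} The operator $S\bar S$ is smoothing. The $\cT^k$ form a filtered algebra containing the smoothing operators on $H$, and $\cT^k$ maps the usual Sobolev space $W^t\cap H$ to $W^{t-k}$. The symbol $\sigma_k(SE)(x)=\sigma_k(E)(x,\theta_x)$ is well defined and multiplicative. It vanishes exactly on $\cT^{k-1}$, and it vanishes if the operator is bounded from $W^t$ to $L^2$ for some $t<k$. Elliptic elements have parametrices, and $\sigma_k([D,X])=N\sigma_k(X)$.

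\item[(b)] \cite{BG,Gu}, see also \cite{Bo,En}. Let $B\in\cT^2$ be self-adjoint and positive definite, with symbol $4$. Its eigenvalues satisfy $\lambda_j\sim cj$ with $c>0$. For $X\in\cT^k$, the function $\Tr(XB^{-s})$ continues meromorphically with simple poles, and the continuation is smooth in parameters. The residue $\res X=\lim_{s\to0}2s\Tr(XB^{-s})$ is a trace, and
$$\res X=\frac1{4\pi^2}\int_M\sigma_{-2}(X)\,d\nu\qquad\text{for }X\in\cT^{-2}.$$
For every $X$ we have $\res(T_aX)=\int_Ma\psi_X\,d\nu$, where $\psi_X\in C^\infty(M)$ is a universal multiple of the logarithmic coefficient of the kernel of $X$ on the diagonal.

\item[(c)] \cite{Hir1}, see also \cite[Section 1]{Tak}. The logarithmic coefficient of the Szeg\H{o} kernel on the diagonal is a constant multiple of the CR $Q$-curvature, which vanishes for pseudo-Einstein forms. Thus $\res T_a=0$ for all $a$.

\item[(d)] \cite[\S25]{BeG} Since $M$ is embeddable, $\Box_b=\bar\partial_b^*\bar\partial_b$ has closed range, and its partial inverse $\mathcal G$ is bounded from $L^2$ to the Folland--Stein space $W^{2,2}_H$.
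\end{itemize}

Let $\Pi$ be the orthogonal projection onto the constants, and put $B=SP'+\Pi$ on $\cO$. By \eqref{Pcr} we have $SP'=SL$, where, using the pseudo-Einstein condition,
\begin{equation}\label{L}
Lu:=P'u-8i(\Ab u_1)_1=-4u_{00}-4i\Ab u_{11}-2iRu_0+2R_{\bar1}u_1 .
\end{equation}
So $B$ satisfies the hypotheses of (b). By (c), we can define $\det B$ and
$$\TR_\theta(a)=\Tr(T_aB^{-s})\big|_{s=0}.$$

For $\tilde\theta=e^w\theta$, put $G=T_{e^{2w}}$, which is invertible in $\cT^0$. Then $\tilde S=G^{-1}Se^{2w}$, so $\cT^k$ does not depend on $\theta$. The invariance of $q$ gives
\begin{equation}\label{cov}
\tilde B-\tilde\Pi=G^{-1}(B-\Pi).
\end{equation}
Fix $v\in\P$ and let $\delta$ be the derivative at $r=0$ along $e^{rv}\theta$. Put $\cC X=BXB^{-1}-X$. Since $B-4D^2\in\cT^1$, (a) shows that $\cC$ maps $\cT^k$ to $\cT^{k-1}$, with
\begin{equation}\label{symC}
\sigma_{k-1}(\cC X)=2N\sigma_k(X).
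\end{equation}

\begin{proposition}\label{var}
We have $\delta\ln\det B=-2\TR_\theta(v)+2\dashint_Mv\,d\nu$. For fixed $X\in\cT^0$, the function $\delta\Tr(XB^{-s})$ is regular at $s=0$, with value
$$\res\Big(T_v\big(X+\tfrac12\cC X-\tfrac16\cC^2X\big)\Big).$$
In particular, $\res X$ does not depend on $\theta$.
\end{proposition}
{\it Proof:}
Take an orthonormal eigenbasis $(e_j)$ of $B$ containing a constant. By \eqref{cov}, $\delta B=-2T_v(B-\Pi)+\delta\Pi$. The operator $\delta\Pi$ kills the constants and takes values in them, so its diagonal entries vanish. Hence
$$\delta\Tr B^{-s}=2s\Big(\Tr(T_vB^{-s})-\dashint_Mv\,d\nu\Big),$$
which gives the first claim.

Write $\delta B=-2YB$, with $Y-T_v$ smoothing. For $\re s$ large, differentiating the Cauchy integral for $B^{-s}$ gives the usual divided differences, $(\delta B^{-s})_{jk}=(\delta B)_{jk}(\lambda_k^{-s}-\lambda_j^{-s})/(\lambda_k-\lambda_j)$. Thus
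$$\delta\Tr(XB^{-s})=2s\sum_{j,k}Y_{jk}X_{kj}\,\phi_s(\lambda_k/\lambda_j)\,\lambda_j^{-s},\qquad\phi_s(t)=\frac{t(1-t^{-s})}{s(t-1)}.$$
For $s$ in a compact set there is an integer $n$ such that, uniformly in $t>0$,
$$\phi_s(t)=1+\frac{1-s}2(t-1)+\frac{s^2-1}6(t-1)^2+O\big(|t-1|^3(t^n+t^{-n})\big).$$
Since $(\lambda_k/\lambda_j-1)X_{kj}=(\cC X)_{kj}$, the first three terms contribute
$$2s\Tr\Big(Y\big(X+\tfrac{1-s}2\cC X+\tfrac{s^2-1}6\cC^2X\big)B^{-s}\Big),$$
which has the stated value at $0$. In the remainder, Cauchy--Schwarz bounds the sum over $k$ by
$$C\sum_\pm\|B^{\pm n}(\cC^3X)B^{\mp n}e_j\|\leq C'\lambda_j^{-3/2},$$
because these operators lie in $\cT^{-3}$. The remainder is therefore $s$ times a function holomorphic for $\re s>-1/2$.
\hfill$\Box$

\medskip
We introduced $L$ because it nearly preserves CR functions. Indeed, for $u\in\cO$, the terms in $u_{01}$ and $u_0$ cancel when we differentiate \eqref{L} using \eqref{comm}:
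\begin{equation}\label{near}
\begin{gathered}
(Lu)_{\bar1}=-4iA_{\bar1\bar1,\bar1}u_{11}+(2R_{\bar1\bar1}-4A_{\bar1\bar1,0}-6iR\Ab)u_1,\\
(Nu)_{\bar1}=-i\Ab u_1 .
\end{gathered}
\end{equation}

\begin{proposition}\label{prod}
If $a\in C^\infty(M)$ and $E$ is $L$ or $N$, then $SaE-T_aSE\in\cT^{-1}$.
\end{proposition}
{\it Proof:}
We first note that, for a smooth function $\phi$ and smooth tensors $\alpha,\beta$,
\begin{equation}\label{est}
\phi_{\bar1}=\alpha_{,1}+\beta\quad\Longrightarrow\quad\|(1-S)\phi\|\leq C(\|\alpha\|+\|\beta\|).
\end{equation}
This follows from (d), since $h=(1-S)\phi$ satisfies
$$\|h\|^2=\langle\phi,\Box_b\mathcal Gh\rangle=-\langle\alpha,(\mathcal Gh)_{\bar1\bar1}\rangle+\langle\beta,(\mathcal Gh)_{\bar1}\rangle .$$

Now let $u,g\in\cO$ and $h=(1-S)Eu$. By \eqref{near} and \eqref{est},
$$\|h\|\leq C\|u_1\|=C\langle Nu,u\rangle^{1/2}\leq C'\|u\|_{W^{1/2}}.$$
By \eqref{comm}, the function $\phi=\bar aNg+(\bar a_{\bar1}g)_1$ satisfies
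$$\phi_{\bar1}=(\bar a_{\bar1\bar1}-i\bar a\Ab)g_1+\bar a_{\bar11\bar1}g,$$
so $\|(1-S)\phi\|\leq C\|g\|$. The case $a=1$ reads $\|Ng-Dg\|\leq C\|g\|$. For $X=SaE-T_aSE$, these two bounds and $h\perp H$ give
$$\langle DXu,g\rangle=\langle h,\bar aDg\rangle=-\langle h,(\bar a_{\bar1}g)_1\rangle+O(\|h\|\|g\|).$$
The main term equals $\int_Ma_1(Eu)_{\bar1}\,\bar g\,d\nu$. It is $O(\|u\|\|g\|)$: by \eqref{near} only derivatives of type $1$ fall on $u$, and we can integrate them by parts, using $(\bar g)_1=0$. So $DX$ is bounded from $W^{1/2}$ to $L^2$. By (a), $DX\in\cT^0$, and hence $X\in\cT^{-1}$.
\hfill$\Box$

\begin{proposition}\label{resid}
For $a\in C^\infty(M)$ and $f\in\cO$,
$$\res(T_aBT_fB^{-1})=\frac1{16\pi^2}\int_Ma\,Lf\,d\nu .$$
\end{proposition}
{\it Proof:}
For $u\in\cO$ we have $L(fu)=fLu+8(Nf)Nu+(Lf)u-8i\Ab f_1u_1$. Multiply by $a$ and apply $S$. Proposition \ref{prod} gives
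$$T_aBT_f\equiv T_{af}B+8T_{aNf}D+T_b\mod\cT^{-1},\qquad b=aLf+8i(a\Ab f_1)_1 .$$
Multiply by $B^{-1}$ and take residues. By (b) and (c),
\begin{equation}\label{eta}
\res(T_aBT_fB^{-1})=\frac1{16\pi^2}\int_MaLf\,d\nu+\int_Ma\,\eta\,Nf\,d\nu,
\end{equation}
where $\eta=8\psi_{DB^{-1}}$. We show that conformal invariance forces $\eta=0$.

Take $a=\bar g$ with $g\in\cO$, and pass to $\tilde\theta=e^w\theta$ with $w\in\P$. Since $S\bar g=S\bar gS$, we have $\tilde T_{\bar g}=G^{-1}T_{\bar g}G$. By \eqref{cov}, the operator $T_{\bar g}BT_fB^{-1}$ is merely conjugated by $G$, modulo smoothing operators, so its residue is unchanged. The integral $\int_M\bar gLf\,d\nu=q(f,g)$ is also unchanged, and hence so is the last term of \eqref{eta}. As $e^w\tilde Nf=Nf-w_{\bar1}f_1$ by \eqref{laws} and \eqref{comm}, and $f,g$ are arbitrary, this means that
$$S(\eta-e^w\tilde\eta)N=T_{(e^w\tilde\eta w_{\bar1})_1}.$$
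The symbols of order one give $e^w\tilde\eta=\eta$. Those of order zero then give
$$\eta_1w_{\bar1}+\eta\,w_{\bar11}=0\qquad\text{for all }w\in\P.$$
At any given point, some linear combination $g$ of the components of a CR embedding has $g_1=0$ and $g_0=1$. For $w=g+\bar g$ we have $w_{\bar1}=0$ and $w_{\bar11}=-i$ there. Thus $\eta=0$.
\hfill$\Box$

\medskip
We can now separate the local part of the regularized trace. Define
\begin{equation}\label{ell}
\ell_\theta(a)=4\TR_\theta(a)-\frac1{24\pi^2}\int_Ma\,(Q'+4\Delta_bR)\,d\nu .
\end{equation}

\begin{proposition}\label{inv}
The restriction $\ell$ of $\ell_\theta$ to $\P_0$ is the same for all pseudo-Einstein forms $\theta$.
\end{proposition}
{\it Proof:}
Since $\ell_\theta(\bar a)=\overline{\ell_\theta(a)}$, it suffices to show that $\delta\ell_\theta(f)=0$ for $f\in\cO$. The operator $T_f$ does not depend on $\theta$, and $\sigma_{-2}(\cC^2T_f)=-4f_{00}$ by \eqref{symC}. Also $\res(T_vT_f)=\res T_{vf}=0$. So Propositions \ref{var} and \ref{resid} give
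$$4\,\delta\TR_\theta(f)=\frac1{24\pi^2}\int_Mv\,(3Lf+16f_{00})\,d\nu .$$
On the other hand, by \eqref{laws},
$$\delta\int_M(fQ'+4R\Delta_bf)\,d\nu=\int_Mv\,\big(P'f-8\Delta_b^2f-4(Rf_1)_{\bar1}\big)\,d\nu .$$
By \eqref{Pcr} and \eqref{L}, the factor multiplying $v$ in each of the two integrals equals $4f_{00}-12i(\Ab f_1)_1-6(Rf_1)_{\bar1}$.
\hfill$\Box$

\section{The expression for the Determinant}

It remains to pass from CR functions to pluriharmonic functions.

\begin{proposition}\label{split}
The Fredholm determinant $\cD(\theta)$ exists and is positive, $\zeta_{A_\theta}$ is regular at $0$, and
$$\zeta_{A_\theta}(0)=2\TR_\theta(1)+m-2,\qquad\det A_\theta=\frac{(\det B)^2}{\cD(\theta)}.$$
\end{proposition}
{\it Proof:}
Given $\epsilon\in\P$, put $g=B^{-1}SP'\epsilon\in\cO$. Then $SP'g=SP'\epsilon$. Since $q(\cO,\overline\cO)=0$, the function $\epsilon-g-\bar g$ is $q$-orthogonal to $\P_0$. As $q$ is positive definite on $\P/\R$, the functions $\epsilon_1,\dots,\epsilon_m$ exist. They are unique up to an orthogonal matrix, which does not affect $\cD(\theta)$.

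On smooth vectors we have
$$q(J\xi,J\xi')=\langle\mathbf B\xi,\xi'\rangle,\qquad\mathbf B=B|_{H_0}\oplus\bar B|_{\overline{H_0}}\oplus I_m .$$
Moreover $J^*J=1+K$, where $K$ is smoothing because $S\bar S$ is. If $J\xi=0$, then $\xi=-K\xi$ is smooth and $\langle\mathbf B\xi,\xi\rangle=0$, so $\xi=0$. Thus $1+K$ is positive and invertible, and $\cD(\theta)>0$. It also follows that $J$ is an isomorphism onto the closure of the mean zero part of $\P\otimes\C$, and that $J^{-1}A_\theta J=(1+K)^{-1}\mathbf B$.

For $0\leq r\leq1$, the operator $\mathbf B_r=(1+rK)^{-1}\mathbf B$ is positive and self-adjoint for the inner product defined by $1+rK$, and
$$\frac d{dr}\Tr\mathbf B_r^{-s}=s\Tr\big((1+rK)^{-1}K\,\mathbf B_r^{-s}\big).$$
The trace on the right is entire in $s$, since $K$ is smoothing. At $s=0$ it equals $\frac d{dr}\ln\det(1+rK)$. Integrating in $r$ yields
$$\zeta_{A_\theta}(s)=2(\Tr B^{-s}-1)+m+s\ln\cD(\theta)+O(s^2),$$
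which proves the claims.
\hfill$\Box$

\medskip\noindent
{\it Proof of Theorem \ref{t1}:}
By Proposition \ref{split} and \eqref{ell},
\begin{equation}\label{index}
\zeta_{A_\theta}(0)=\frac1{48\pi^2}\int_MQ'\,d\nu+\frac12\ell(1)+m-2 .
\end{equation}
This is independent of $\theta$ by \eqref{laws} and Proposition \ref{inv}. The rest follows from Proposition \ref{lens}.
\hfill$\Box$

\medskip\noindent
{\it Proof of Theorem \ref{t2}:}
Define $\rho_\theta(w)$ by \eqref{new}, so that $\rho_\theta(0)=0$. We differentiate at $w$ in a direction $v\in\P$, writing $\tilde\theta=e^w\theta$. By Propositions \ref{split} and \ref{var}, the derivative of $-\ln\big(\cD(\tilde\theta)\det A_{\tilde\theta}\big)$ is
$$4\TR_{\tilde\theta}(v)-4\dashint_Mv\,d\tilde\nu .$$
By \eqref{laws}, $\tilde A_2(w)=\frac12\int_MR^2d\nu-\frac12\int_M\tilde R^2d\tilde\nu$. Again by \eqref{laws}, the first three terms on the right of \eqref{new} have derivative
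$$\frac1{24\pi^2}\int_Mv\,\tilde Q'\,d\tilde\nu+\frac1{6\pi^2}\int_Mv\,\tilde\Delta_b\tilde R\,d\tilde\nu-4\dashint_Mv\,d\tilde\nu .$$
Subtracting, the derivative of $\rho_\theta$ is $\ell_{\tilde\theta}(v)$. For $v\in\P_0$ this equals $\ell(v)$ at every $w$, by Proposition \ref{inv}. Hence $\rho_\theta(w+v)=\rho_\theta(w)+\ell(v)$.
\hfill$\Box$

\section{Scaling invariant functional}

{\it Proof of Theorem \ref{t3}:}
On the standard sphere $m=0$ and $H_0\perp\overline{H_0}$, so $\cD(\theta)=1$. By $U(2)$-invariance, the sum of the $|e_j|^2$ over an eigenspace of $B$ is constant, so $\ell(w)=\ell(1)\dashint w\,d\nu$. Proposition \ref{lens} gives $\zeta_{A_\theta}(0)=-5/3$, and then \eqref{index} gives $\ell(1)=0$. The formula for $F$ now follows from \eqref{new}.

For the second claim, let $0<x<1$ and put
$$\varphi=1+\sqrt x\,z_1,\qquad w=\ln|\varphi|,\qquad\Lambda=-\ln(1-x),\qquad\kappa=1+\frac x2 .$$
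We write $[\,\cdot\,]$ for the mean over $S^3$. The powers of $z_1$ are orthogonal, with $[|z_1|^{2n}]=1/(n+1)$. Expanding $\ln\varphi$ gives $[w]=0$ and $[wA_\theta w]=2\Lambda$. Also $[e^{2w}]=\kappa$. Therefore
\begin{equation}\label{ex1}
II(w)=8\pi^2\Lambda-16\pi^2\ln\kappa .
\end{equation}

Next let $p=1-1/\varphi$ and $U=|\varphi|^{-2}=|1-p|^2$. Then $\Delta_bw=-\re p$ and $4|w_1|^2=x|z_2|^2U=xU-|p|^2$. So $W=\Delta_bw+\frac12|\nabla_bw|^2$ satisfies
$$4W=1-6\re p-(1-x)U .$$
Power series give $[p]=[p^2]=0$ and
$$[U]=\frac\Lambda x,\qquad[|p|^2]=\frac\Lambda x-1,\qquad[pU]=\frac\Lambda x-\frac1{1-x},\qquad[U^2]=\frac1{(1-x)^2}.$$
Hence $4[W]=1+\Lambda-\Lambda/x$ and $16[W^2]=28(\Lambda/x-1)-10\Lambda$, and so
\begin{equation}\label{ex2}
\tilde A_2(w)=8\pi^2[2W-W^2]=9\pi^2\Big(2+\Lambda-\frac{2\Lambda}x\Big).
\end{equation}
The map $z\mapsto\bar z$ preserves $w$, $\Delta_bw$, $|\nabla_bw|^2$ and the measure, and it changes the sign of $w_0$. Thus $\tilde A_3(w)=0$.

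To find $\cD(e^w\theta)$ we may use the rescaled measure $d\mu=|\varphi|^2d\nu/4\pi^2$, of mass $\kappa$. Extending CR functions to the ball, we have
$$\int u\,d\mu=\kappa\,u(0)+\frac{\sqrt x}2\,\frac{\partial u}{\partial z_1}(0)\qquad(u\in\cO).$$
If $f,g\in\cO$ have $\mu$-mean zero, the product rule then gives
$$\int fg\,d\mu=-\kappa f(0)g(0).$$
Evaluation at $0$ has norm $1$ on $H\subset L^2(\mu)$, because $u\mapsto\varphi u$ is an isometry onto the usual Hardy space and $\varphi(0)=1$. Its squared norm is $1/\kappa$ on the constants, and hence $1-1/\kappa$ on $H_0$. So the off-diagonal blocks of $J^*J$ have rank one and norm $\kappa-1=x/2$. This gives
\begin{equation}\label{ex3}
\cD(e^w\theta)=1-\frac{x^2}4=\kappa\Big(1-\frac x2\Big).
\end{equation}

Suppose that \eqref{old} holds at fixed volume. By scaling invariance, $F=c_1II+c_2\tilde A_2-c_3\tilde A_3$ on all of $\P$. Comparing this with our formula for $F$ and using \eqref{ex1}--\eqref{ex3}, we obtain, with $c=9\pi^2c_2-\frac34$,
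$$\ln\Big(1-\frac x2\Big)=2c+\Big(c-\frac{2c}x-\frac12\Big)\Lambda\qquad(0<x<1).$$
The left side stays bounded as $x\to1$, which forces $c=-\frac12$. The right side is then $-1+(1-x)\Lambda/x$, and the limit $x\to1$ gives $\ln2=1$, a contradiction.
\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{BeG} R. Beals, P. Greiner, {\it Calculus on Heisenberg manifolds}, Ann. of Math. Studies 119, Princeton, 1988.

\bibitem{Bo} L. Boutet de Monvel, Logarithmic trace of Toeplitz projectors, Math. Res. Lett. 12 (2005), 401--412.

\bibitem{BG} L. Boutet de Monvel, V. Guillemin, {\it The spectral theory of Toeplitz operators}, Ann. of Math. Studies 99, Princeton, 1981.

\bibitem{BS} L. Boutet de Monvel, J. Sj\"ostrand, Sur la singularit\'e des noyaux de Bergman et de Szeg\H{o}, Ast\'erisque 34--35 (1976), 123--164.

\bibitem{BFM} T. Branson, L. Fontana, C. Morpurgo, Moser--Trudinger and Beckner--Onofri's inequalities on the CR sphere, Ann. of Math. 177 (2013), 1--52.

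\bibitem{BO} T. Branson, B. {\O}rsted, Explicit functional determinants in four dimensions, Proc. Amer. Math. Soc. 113 (1991), 669--682.

\bibitem{CHY} J. Case, C.-Y. Hsiao, P. Yang, Extremal metrics for the $Q'$-curvature in three dimensions, arXiv:1511.05013.

\bibitem{CaYa} J. Case, P. Yang, A Paneitz-type operator for CR pluriharmonic functions, Bull. Inst. Math. Acad. Sin. (N.S.) 8 (2013), 285--322.

\bibitem{CY} S.-Y. A. Chang, P. Yang, Extremal metrics of zeta function determinants on 4-manifolds, Ann. of Math. 142 (1995), 171--212.

\bibitem{En} M. Engli\v{s}, Toeplitz operators and weighted Bergman kernels, J. Funct. Anal. 255 (2008), 1419--1457.

\bibitem{Fr} K. Friedrichs, On certain inequalities and characteristic value problems for analytic functions and for functions of two variables, Trans. Amer. Math. Soc. 41 (1937), 321--364.

\bibitem{Gu} V. Guillemin, Residue traces for certain algebras of Fourier integral operators, J. Funct. Anal. 115 (1993), 391--417.

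\bibitem{Hir1} K. Hirachi, Scalar pseudo-Hermitian invariants and the Szeg\H{o} kernel on three-dimensional CR manifolds, in {\it Complex geometry (Osaka, 1990)}, Dekker, 1993, 67--76.

\bibitem{Hir2} K. Hirachi, $Q$-prime curvature on CR manifolds, Differential Geom. Appl. 33 (2014), suppl., 213--245.

\bibitem{Hs} C.-Y. Hsiao, On CR Paneitz operators and CR pluriharmonic functions, arXiv:1405.0158.

\bibitem{Lee} J. M. Lee, Pseudo-Einstein structures on CR manifolds, Amer. J. Math. 110 (1988), 157--178.

\bibitem{Ma} A. Maalaoui, Functional determinant on pseudo-Einstein 3-manifolds, Pacific J. Math. 309 (2020), 421--436. Statements and numbering are quoted from arXiv:2003.10013.

\bibitem{PR} S. Paycha, S. Rosenberg, Conformal anomalies via canonical traces, in {\it Analysis, geometry and topology of elliptic operators}, World Scientific, 2006.

\bibitem{Pol} A. Polyakov, Quantum geometry of bosonic strings, Phys. Lett. B 103 (1981), 207--210.

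\bibitem{Pu} M. Putinar, Matrix analysis and the Friedrichs operator of a quadrature domain, Linear Algebra Appl. 270 (1998), 215--229.

\bibitem{Tak} Y. Takeuchi, Nonnegativity of the CR Paneitz operator for embeddable CR manifolds, Duke Math. J. 169 (2020); arXiv:1908.07672.

\end{thebibliography}

\end{document}
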